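\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newenvironment{pf}{\noindent{\sl Proof}\ }{\ $\diamondsuit$\par\medskip}
\newcommand{\F}{\mathbb F}
\begin{document}
\title{On Class Groups of Cyclotomic Function Fields and the Cartier Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Angl\`es showed that a component of the ideal class group of a cyclotomic function field can be trivial while the corresponding L-function has a multiple zero at $1$ modulo $p$. We give a short proof of his result, under weaker hypotheses, which uses no class number formula.
\end{abstract}

Let $Q$ be a prime of $\F_q[T]$, where $q=p^s$, let $K_Q$ be the associated cyclotomic function field, and let $\chi\neq 1$ be an even character of its Galois group. The module $Cl^0(K_Q)_p(\chi)$ is known to be cyclic in two cases (\cite{GOS}, chapter 8): when $Cl(O_{K_Q})_p(\chi)=\{0\}$, and when $L(X,\overline\chi)$ has at most a simple zero at $X=1$ modulo $p$. Angl\`es proved that the first condition does not imply the second (\cite{ANG}, Proposition 3.4; we always refer to the arXiv version). His examples are primes of the form $Q=P(T^p-T)$. We give a direct proof of his result (Proposition \ref{main}). Two of his hypotheses, $s\not\equiv 0\pmod p$ and $i(P(T+1))\neq 0$, turn out to be unnecessary.

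The proof in \cite{ANG} embeds $K_P$ in $K_Q$ by class field theory, and compares L-functions, units and class groups in an Artin--Schreier extension of $K_P$. The theorem of Goss and Sinnott \cite{GS} then reduces the problem to a congruence for a twisted power sum, which is handled by means of a second prime. This method is developed further in \cite{AT1}. Recently Niedbala Giraudin \cite{NIE} disproved a conjecture of Goss using the primes $T^p-T-a$, for $q=p\geq 5$. Together with theorems of Okada \cite{OKA} and Carlitz, his result also shows that the implication above fails, but it concerns other primes and characters, and covers neither $p=3$ nor $q\neq p$.

Our proof uses only the prime $Q$, and treats the L-function and the class group independently. The multiple zero comes from counting orbits of $T\mapsto T+1$. For the class group, we identify the relevant logarithmic derivatives with polynomials of degree less than $p$. On these polynomials the Cartier operator is a non-trivial translation of the variable, so it fixes only the constants, and the constants are already accounted for by the units.

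The tools are classical. The description of $p$-torsion classes by logarithmic differentials is due to Cartier and Serre (\cite{CAR}, \cite{SER}). Taelman applied it to $K_Q$, together with the rank of the units, in \cite{TAE}; the exact sequence of Lemma \ref{log} corresponds to his sequence (2). The elements $g_\alpha$ of Lemma \ref{gauss} are, up to constants, Thakur's Gauss sums (\cite{THA}, see also \cite{AT2}). The fact that Frobenius translates the roots of an Artin--Schreier polynomial is used in both \cite{ANG} and \cite{NIE}. What we add is the computation of the Cartier operator in Proposition \ref{line}.

\section{Notations}

We write $A=\F_q[T]$, $k=\F_q(T)$, and $A^+$ for the set of monic polynomials; a prime is an irreducible element of $A^+$. For a prime $P=T^d+a_1T^{d-1}+\cdots$, put $i(P)=\mathrm{Tr}_{\F_q/\F_p}(a_1)$. Primes with $i(P)\neq 0$ exist in every degree $d$: take the minimal polynomial over $\F_q$ of a member of a normal basis of $\F_{q^d}/\F_p$.

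Let $\phi$ be the Carlitz module, $\phi_T(x)=Tx+x^q$. For a prime $Q$, let $\Lambda$ be its module of $Q$-torsion points and $K=K_Q=k(\Lambda)$. Put $\Delta=\mathrm{Gal}(K/k)$, and let $O_K$ be the integral closure of $A$ in $K$. We use the following basic facts (\cite{HAY}; \cite{ROS}, chapter 12):
\begin{itemize}
\item[-] $\Lambda\subset O_K$, and $\Lambda\simeq A/QA$ as an $A$-module via $\phi$;
\item[-] there is an isomorphism $(A/QA)^*\to\Delta$, $a\mapsto\sigma_a$, where $\sigma_a$ acts on $\Lambda$ as $\phi_a$; for monic $a$, $\sigma_a$ is the Artin symbol of $aA$;
\item[-] the constant field of $K$ is $\F_q$, and $Q$ is totally ramified in $K$;
\item[-] the places of $K$ above $\infty$ have degree one, ramification index $q-1$ and decomposition group $\F_q^*$.
\end{itemize}

Let $W=\mathbb Z_p[\mu_{|\Delta|}]$. We fix an identification of $W/pW$ with $A/QA$, call this field $\F$, and let $\xi\in\F$ be the class of $T$. The Teichm\"uller character $\omega_Q:\Delta\to W^*$ is determined by $\omega_Q(\sigma_a)\equiv a(\xi)\pmod p$.

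For a character $\chi:\Delta\to W^*$ and a $\Delta$-module $M$, let $M_p(\chi)$ be the $\chi$-eigenspace of $M\otimes_{\mathbb Z}W$. This is an exact functor of $M$, because $p$ does not divide $|\Delta|$. We write $\overline\chi=\chi^{-1}$ and $\chi(a)=\chi(\sigma_a)$, with $\chi(a)=0$ if $Q$ divides $a$. The character $\chi$ is even if it is trivial on $\F_q^*$. If $\chi$ is even and non-trivial, the Artin L-function $L(X,\chi)$ lies in $W[X]$, and its Euler factor at $\infty$ is $(1-X)^{-1}$. Hence:
\begin{equation}\label{euler}
(1-X)L(X,\chi)=\sum_{a\in A^+}\chi(a)X^{\deg a}.
\end{equation}

\section{Artin--Schreier Primes and L-Functions}

Let $P$ be a prime of degree $d\geq 2$ with $i(P)\neq 0$, and put:
$$Q=P(T^p-T),\qquad N=(q-1)\,\frac{q^{pd}-1}{q^d-1}.$$

\begin{Lemma}\label{prime}
The polynomial $Q$ is a prime, and the character $\chi=\omega_Q^{-N}$ is even and non-trivial. For all $a\in A$:
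$$\overline\chi(a)\equiv\prod_{j\in\F_p}a(\xi+j)^{q-1}\pmod p.$$
\end{Lemma}
\begin{pf}
Let $\xi$ be any root of $Q$. Then $\zeta=\xi^p-\xi$ is a root of $P$, and:
$$\xi^{q^d}-\xi=\zeta+\zeta^p+\cdots+\zeta^{p^{sd-1}}=-i(P)\in\F_p^*.$$
So the conjugates $\xi^{q^{dm}}$, $0\leq m<p$, of $\xi$ over $\F_q(\zeta)=\F_{q^d}$ are the $p$ elements $\xi+j$, $j\in\F_p$. Thus $\xi$ has degree $pd$ over $\F_q$, and $Q$ is irreducible. The formula follows from $N=(q-1)\sum_{m=0}^{p-1}q^{dm}$. Finally, $q-1$ divides $N$, and $0<N<q^{pd}-1$ since $d\geq 2$.
\end{pf}

The next statement is obtained in \cite{ANG} (Lemma 2.3) by factoring Artin L-functions. The usual count of fixed points modulo $p$ is enough.

\begin{Proposition}\label{Lfun}
For $\psi\in\{\chi,\overline\chi\}$, the reduction of $L(X,\psi)$ modulo $p$ is divisible by $(1-X)^{p-1}$.
\end{Proposition}
\begin{pf}
The permutation $a(T)\mapsto a(T+1)$ of $A^+$ has order $p$. It preserves $\deg a$ and, by Lemma \ref{prime}, it preserves $\psi(a)$ modulo $p$. Therefore only its fixed points contribute to (\ref{euler}) modulo $p$. These are polynomials in $T^p-T$, so their degrees are multiples of $p$. Thus $(1-X)L(X,\psi)$ reduces to a polynomial in $X^p$. As it vanishes at $X=1$, this polynomial is divisible by $1-X^p=(1-X)^p$.
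\end{pf}

\section{Logarithmic Derivatives and Gauss Sums}

In this section $Q$ may be any prime. Since $K$ has constant field $\F_q$, the ring $E=\F\otimes_{\F_q}K$ is a field. It is Galois over $\F(T)$, with group $\Delta$ acting on the second factor. We identify a place $w$ of $E$ with its normalized valuation, and write $e_w$ for its ramification index over $\F(T)$. This index divides $|\Delta|$, so it is prime to $p$.

As $K/k$ is separable, the derivation $f\mapsto f'=df/dT$ extends to $K$. It commutes with $\Delta$ and has kernel $K^p$. The Cartier operator of $K$, in the coordinate $T$, is defined by:
$$C_1(x_0^p+x_1^pT+\cdots+x_{p-1}^pT^{p-1})=x_{p-1}\qquad(x_j\in K).$$
We need its standard property (\cite{CAR}, \cite{SER}) that $C_1(f'/f)=f'/f$ for all $f\in K^*$.

The maps $C_1^s$ and $x\mapsto x^q$ are $\F_q$-linear on $K$. Let $C$ and $\tau$ be their $\F$-linear extensions to $E$. Thus $\tau$ is a field endomorphism which fixes $\F$ and sends $T$ to $T^q$. From the definition, $C(T^j)=0$ for $0\leq j<q-1$, $C(T^{q-1})=1$, and:
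\begin{equation}\label{semi}
C(\tau(x)y)=x\,C(y)\qquad(x,y\in E).
\end{equation}
For $\alpha\in\F$ we have $(T-\alpha)^q=\tau(T-\alpha^q)$, and therefore:
\begin{equation}\label{pole}
C\Big(\frac1{T-\alpha}\Big)=\frac{C\big((T-\alpha)^{q-1}\big)}{T-\alpha^q}=\frac1{T-\alpha^q}.
\end{equation}

Consider the following $\F_p[\Delta]$-submodule of $K$:
$$V=\{f'/f:\ f\in K^*,\ fO_K=I^p\text{ for some fractional ideal }I\}.$$

\begin{Lemma}\label{log}
${}$\par
\noindent(1) There is an exact sequence of $\Delta$-modules:
$$0\to O_K^*/(O_K^*)^p\to V\to Cl(O_K)[p]\to 0.$$
(2) The natural map $\F\otimes_{\F_p}V\to E$ is injective. Every $x$ in its image satisfies $C(x)=x$, and:
$$w(x)>-e_w\ \text{ if } w\nmid\infty,\qquad w(x)\geq e_w\ \text{ if } w\mid\infty.$$
\end{Lemma}
\begin{pf}
(1) The homomorphism $f\mapsto f'/f$ has kernel $(K^*)^p$. So sending $f'/f$ to the class of $I$ gives a well-defined surjection $V\to Cl(O_K)[p]$. The ideal $I$ is principal exactly when $f\in O_K^*(K^*)^p$, which gives the kernel.

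(2) For the injectivity, it suffices to show that elements $x_j\in V$ which are independent over $\F_p$ are independent over $\F_q$. If not, take a shortest relation $\sum c_jx_j=0$ over $\F_q$, with one coefficient equal to $1$. Applying $C_1$ and subtracting gives the shorter relation $\sum(c_j-c_j^{1/p})x_j=0$. So all the $c_j$ lie in $\F_p$, a contradiction.

The other assertions are stable under $\F$-linear combinations, so we may take $x=f'/f\in V$. Then $C(x)=x$. The differential $x\,dT=df/f$ has at most a simple pole at $w$, with residue $w(f)$. It is thus regular if $w\nmid\infty$, since then $p$ divides $w(f)$. As the ramification is tame, $dT$ has order $e_w-1$ if $w\nmid\infty$, and $-e_w-1$ if $w\mid\infty$. The inequalities follow.
\end{pf}

\begin{Lemma}\label{gauss}
For each root $\alpha\in\F$ of $Q$ there is an element $g_\alpha\in E^*$, integral over $\F[T]$, such that:
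$$\sigma_a(g_\alpha)=a(\alpha)g_\alpha,\qquad \tau(g_\alpha)=(\alpha-T)g_\alpha,\qquad w(g_\alpha)=-1\ \text{ for } w\mid\infty.$$
\end{Lemma}
\begin{pf}
On $\F\otimes_{\F_q}\Lambda\subset E$, the $\F$-linear operator $\phi_T=T+\tau$ has minimal polynomial $Q$, and $\sigma_a$ acts as $a(\phi_T)$. Let $g_\alpha$ be an eigenvector of $\phi_T$ for the eigenvalue $\alpha$. It is integral and satisfies the first two equations.

Let $w\mid\infty$. The completions of $K$ and $E$ at $w$ are $\F_q((\pi))$ and $\F((\pi))$, and $\tau$ acts by $\pi\mapsto\pi^q$. So $w(\tau(g_\alpha))=q\,w(g_\alpha)$, and the second equation gives $(q-1)w(g_\alpha)=w(T)=-(q-1)$.
\end{pf}

\section{Triviality of the Class Group}

We return to $P$, $Q$ and $\chi=\omega_Q^{-N}$ as in section 2. By Lemma \ref{log}, we may view $V_p(\chi)$ as an $\F$-subspace of $E$.

\begin{Proposition}\label{line}
We have $\dim_\F V_p(\chi)\leq 1$.
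\end{Proposition}
\begin{pf}
Put:
$$R=\prod_{j\in\F_p}(T-\xi-j),\qquad h=\prod_{j\in\F_p}g_{\xi+j}^{\,q-1}.$$
By Lemmas \ref{prime} and \ref{gauss}, $\Delta$ acts on $h$ through $\overline\chi$, and $\tau(h)=R^{q-1}h$. Moreover $h$ is integral over $\F[T]$, and $w(h)=-pe_w$ for $w\mid\infty$.

Let $x\in V_p(\chi)$. Then $b=hx$ is fixed by $\Delta$, so $b\in\F(T)$. By Lemma \ref{log}, $w(b)>-e_w$ for $w\nmid\infty$, and $w(b)\geq-(p-1)e_w$ for $w\mid\infty$. Hence $b$ is a polynomial of degree less than $p$.

Put $c=\xi^q-\xi$, which is non-zero because $\xi\notin\F_q$. Every root $\alpha=\xi+j$ of $R$ satisfies $\alpha^q=\alpha+c$. It follows that $R^q=\tau(R(T-c))$. Also $b/R$ is an $\F$-linear combination of the fractions $1/(T-\alpha)$, so (\ref{pole}) gives $C(b/R)=b(T-c)/R(T-c)$. Using $C(x)=x$ and (\ref{semi}), we obtain:
$$b=h\,C(x)=C(\tau(h)x)=C\Big(R^q\,\frac bR\Big)=R(T-c)\,C\Big(\frac bR\Big)=b(T-c).$$
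So $b-b(0)$ vanishes at the $p$ points of $\F_p\,c$. Since $\deg b<p$, $b$ is constant, that is, $x\in\F h^{-1}$.
\end{pf}

We can now prove the main result, which contains Proposition 3.4 of \cite{ANG}.

\begin{Proposition}\label{main}
Let $q$ be any power of $p$, and let $P$ be a prime of degree $d\geq 2$ with $i(P)\neq 0$. Then $Q=P(T^p-T)$ is a prime, and the character $\chi=\omega_Q^{-(q-1)(q^{pd}-1)/(q^d-1)}$ satisfies:
$$Cl(O_{K_Q})_p(\chi)=\{0\}.$$
If $p\neq 2$, then also, for both $\psi=\chi$ and $\psi=\overline\chi$:
$$L(1,\psi)\equiv L'(1,\psi)\equiv 0\pmod p.$$
\end{Proposition}
\begin{pf}
The polynomial $Q$ is a prime by Lemma \ref{prime}. The congruences follow from Proposition \ref{Lfun}, since $p-1\geq 2$ when $p\neq 2$.

By Dirichlet's unit theorem (\cite{ROS}, chapter 14), $O_K^*/\F_q^*$ embeds with finite index in the group of divisors of degree zero supported above $\infty$. This group is isomorphic to the augmentation ideal of $\mathbb Z[\Delta/\F_q^*]$. As $\chi$ is even and non-trivial, $(O_K^*)_p(\chi)$ is a free $W$-module of rank one. So the first term of the exact sequence
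$$0\to\big(O_K^*/(O_K^*)^p\big)_p(\chi)\to V_p(\chi)\to\big(Cl(O_K)[p]\big)_p(\chi)\to 0$$
has dimension one over $\F$. By Proposition \ref{line}, the last term is zero. Thus the finite $W$-module $Cl(O_K)_p(\chi)$ has no $p$-torsion, and so it is trivial.
\end{pf}

\end{document}
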